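# An elementary proof of the Imamura–Sasamoto formula for the stationary O'Connell–Yor polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imamura and Sasamoto expressed the law of the stationary O'Connell–Yor free energy through a Fredholm determinant. We give a short, self-contained proof. Integration by parts in the weights of the log-gamma polymer shows that its Laplace transform is one component of a nonnegative solution of a finite linear differential system. Nonnegativity determines this solution up to a constant and forces it to be a determinant. Donsker's theorem and a residue computation then give the formula. The proof uses no $q$-deformation, symmetric functions, RSK correspondence or Whittaker functions.

## 1. The theorem and its history

We write $\int_{(c)}$ for the integral upwards along $\operatorname{Re}z=c$, and $\oint_P$ for the integral over small positive circles around the points of $P$. **Both include the factor $1/(2\pi\mathrm i)$.**

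### 1.1 Statement

Fix $N\ge1$, $\tau>0$ and $\alpha>0$. Let $b_1,\dots,b_N$ be independent two-sided Brownian motions, where $b_1$ has drift $\alpha$ and the others have no drift. The stationary partition function is

$$Z=Z_N(\tau)=\int_{-\infty<s_1<\dots<s_{N-1}<\tau}e^{\sum_{j=1}^N(b_j(s_j)-b_j(s_{j-1}))}\,ds,\qquad s_0=0,\ s_N=\tau .$$

The stationarity theorem of O'Connell and Yor ([OY], [SV, Theorem 3.3]) says that the ratios $g_j=Z_{j-1}(0)/Z_j(0)$ are independent $\mathrm{Gamma}(\alpha)$ variables. Cutting paths at time $0$ gives

$$Z=\sum_{k=1}^N\frac{Y_k}{g_2\cdots g_k},\qquad Y_k=\int_{0=s_{k-1}<s_k<\dots<s_N=\tau}e^{\sum_{j=k}^N(b_j(s_j)-b_j(s_{j-1}))}\,ds_k\cdots ds_{N-1},\tag{1}$$

with the $g_j$ independent of the Brownian motions on $[0,\tau]$. As in [IS, §2], this description is our starting point. For $u>0$ and $y\in\mathbb R$, put

$$\hat G(u)=\mathbb E\int_0^\infty e^{-g-uZ/g}\,\frac{dg}g,\qquad \hat F(y)=\mathbb E\int_{Ze^{-y}}^\infty e^{-g}\,\frac{dg}g .$$

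For $\alpha\notin\mathbb Z$ and $0\le l\le N-2$, define

$$f_u(x)=\frac1{1+e^{-x}/u},\qquad \Lambda(z)=\frac{e^{\tau z^2/2}\,\Gamma(1+\alpha-z)}{\Gamma(1+z)^{N-1}\,\Gamma(1+z-\alpha)},$$

$$\begin{aligned}
\phi_l(x)&=\oint_{0}\frac{e^{vx}\,dv}{v^{l+1}\Lambda(v)},&\psi_l(x)&=\int_{(0)}e^{-zx}z^l\Lambda(z)\,dz,\\
B_1(x)&=\oint_{0,\alpha}\frac{e^{vx}\,dv}{v^{N-1}(v-\alpha)\Lambda(v)},\qquad&B_2(x)&=\int_{(0)}\frac{e^{-zx}z^{N-1}\Lambda(z)}{\alpha-z}\,dz .
\end{aligned}\tag{2}$$

Let $A$ have kernel $f_u(x)\sum_{l=0}^{N-2}\phi_l(x)\psi_l(x')$ on $\mathbb R$. With $\gamma_E$ denoting Euler's constant, let

$$L=(N-1)\frac{\Gamma'(\alpha)}{\Gamma(\alpha)}-2\gamma_E-\alpha\tau-\log u-\int_{\mathbb R}f_u\,(B_1B_2-1)\,dx .$$

**Theorem 1** (Imamura–Sasamoto [IS, Theorem 5.4]).

**(a)** For $\alpha\notin\mathbb Z$,

$$\hat G(u)=\det(1-A)\Big(L-\int_{\mathbb R}\big(A(1-A)^{-1}f_uB_1\big)(x)\,B_2(x)\,dx\Big).\tag{3}$$

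The identity extends to integer $\alpha$ by continuity, and to $u\in\mathbb C\setminus(-\infty,0]$ by analytic continuation.

**(b)** For all $\alpha>0$, $y\in\mathbb R$ and $\delta>0$,

$$\begin{aligned}\mathbb P(\log Z\le y)&=\int_{(\delta)}\frac{e^{y\xi}}{\Gamma(\xi)\Gamma(1+\xi)}\int_0^\infty u^{\xi-1}\hat G(u)\,du\,d\xi\\&=\sum_{n\ge0}\frac{(1/\Gamma)^{(n)}(1)}{n!}\,\hat F^{(n+1)}(y).\end{aligned}$$

**(c)** The function $\hat F$ is recovered from $\hat G$ by

$$\hat F(y)=\int_{(\delta)}e^{ue^y}\hat G(u)\frac{du}u=\int_{(\delta)}\frac{e^{y\xi}}{\Gamma(1+\xi)}\int_0^\infty u^{\xi-1}\hat G(u)\,du\,d\xi,$$

$$\hat F'(y)=-\frac1\pi\int_0^\infty e^{y-te^y}\operatorname{Im}\hat G(-t+\mathrm i0)\,dt .$$

**Conventions and comparison with [IS].**

- Determinants of kernels are Fredholm series. For finite rank, Andréief's identity gives $\det(1-\sum_je_j\otimes e_j^*)=\det(\delta_{jk}-\int e_je_k^*)$. The right side of (3) is the $N\times N$ determinant (13) below, which also defines it when $1-A$ is not invertible.
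- For $N\ge2$ the functions (2) have poles at integer $\alpha$. For example, $\phi_0=\Gamma(1-\alpha)/\Gamma(1+\alpha)$. This is why (3) is read by continuity there.
- In [IS] the integral in $L$ is split into three. We keep it whole, because the pieces need not converge separately when $\alpha>1$.
- We read the contour $\mathrm i\mathbb R$ in (b) as $\delta+\mathrm i\mathbb R$, as in [IS, Appendix B]. We give $B_2$ the sign used in their decomposition of $B_2$, and we correct a sign and a Jacobian in the formula for $\hat F'$.

### 1.2 Previous proofs

The difficulty lies in finding a determinant for the Laplace transform of a polymer partition function. The routes I know are the following.

1. The proof in [IS] starts from a formula for the two-sided $q$-Whittaker process. That formula is proved in [IS2] using Ramanujan's summation and a theta-function Cauchy determinant. One then lets $q\to1$ and identifies the limiting Whittaker process with the polymer through [O, COSZ, BCFV].
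2. Borodin, Corwin, Ferrari and Vető [BCFV] obtain a determinant for the polymer with boundary sources, for $N\ge9$, from Macdonald processes.
3. Imamura, Mucciconi and Sasamoto [IMS] treat the log-gamma polymer through a correspondence between $q$-Whittaker and periodic Schur measures, followed by $q\to1$.
4. The shortest route uses geometric RSK, the Bump–Stade identity and the Plancherel theorem for Whittaker functions to obtain an $N$-fold integral [COSZ, OSZ]. Borodin, Corwin and Remenik [BCR] turn it into a Fredholm determinant. Cafasso and Claeys [CC] rewrite such determinants with rank-$N$ kernels on $\mathbb R$.

In each case the stationary limit must still be taken.

### 1.3 What is new

The new contribution is the derivation in Sections 2 and 3, which replaces all this machinery by elementary path identities and a linear differential equation. Beyond (1), we use only textbook tools: the Lindström–Gessel–Viennot lemma, Donsker's theorem, Fourier inversion and basic properties of $\Gamma$. We prove the whole of Theorem 1. We do not revisit the Baik–Rains and KPZ scaling limits that [IS] derive from it.

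The idea comes from mirror symmetry. Up to conventions, the system (4) below is the equivariant quantum differential equation of a Grassmannian. Marsh and Rietsch [MR] showed, using cluster algebras, that integrals of Plücker coordinates solve it. Proposition 3 is a polymer form of that statement with a direct proof. The exterior-power structure and the role of the fastest decaying solution appear in [BCK, GGI]. Lemma 2(iv) is modelled on the network Poisson brackets of [GSV]. The removal of the corner weight in Section 5 follows [BR, BCFV, IS]. None of these results is assumed.

## 2. A differential system for the log-gamma polymer

Let $n\ge N$, and let $\alpha_1,\dots,\alpha_n,a_1,\dots,a_N$ be real with $\alpha_i>a_j$ for all $i,j$. Seppäläinen's log-gamma polymer [S] has independent variables $g_x\sim\mathrm{Gamma}(\alpha_i-a_j)$ at the sites $x=(i,j)$, where $1\le i\le n$ and $1\le j\le N$.

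Let $\mathcal P_{ji}$ be the set of up-right paths from $(1,j)$ to $(i,N)$. We regard each path as entering its first site from the left and leaving its last site upwards. Put

$$w(p)=\prod_{x\in p}g_x^{-1},\qquad T_{ji}=\sum_{p\in\mathcal P_{ji}}w(p),\qquad \mathcal Z=T_{1n},$$

and set $T_{N+1,i}=T_{j0}=0$. Give the corners of $p$ signs:

$$\sigma_p(x)=\mathbf 1\{p\text{ leaves }x\text{ upwards}\}-\mathbf 1\{p\text{ enters }x\text{ from below}\}.$$

Thus $\sigma_p$ is $+1$ at right-then-up corners, $-1$ at up-then-right corners, and $0$ elsewhere. For a path $q$, write $\sigma_p(q)=\sum_{x\in q}\sigma_p(x)$.

**Lemma 2.**

(i) If $p\in\mathcal P_{ji}$, then $\sigma_p(p)=1$ and $\sum_{k,l}\sigma_p(k,l)(\alpha_k-a_l)=\alpha_i-a_j$.

(ii) If $p$ and $q$ have different first sites and different last sites, then $\sigma_p(q)+\sigma_q(p)=0$.

(iii) $\displaystyle\sum_{p\in\mathcal P_{ji}}w(p)\sum_x\sigma_p(x)g_x=T_{j+1,i}+T_{j,i-1}+\delta_{jN}\delta_{i1}$.

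(iv) $\displaystyle\sum_{p\in\mathcal P_{ji}}\sum_{q\in\mathcal P_{1n}}\sigma_p(q)\,w(p)w(q)=T_{1i}T_{jn}$.

*Proof.* (i) The corner signs alternate $+,-,\dots,+$. They cancel in pairs in every column except column $i$, and in every row except row $j$.

(ii) On a maximal common stretch of $p$ and $q$, the sum of $\sigma_p$ telescopes to
$$\mathbf 1\{p\text{ leaves the stretch upwards}\}-\mathbf 1\{p\text{ enters it from below}\}.$$
Exactly one of the two paths leaves upwards, and exactly one enters from below.

(iii) The product $w(p)g_x$ is the weight of $p$ with the site $x$ deleted. Flipping a negative corner across its unit square gives a positive corner with the same deleted weight, so these two terms cancel.

The unmatched terms are the positive corners in the first column or the top row. Such a corner is the first or the last site of $p$. Deleting it leaves an arbitrary path in $\mathcal P_{j+1,i}$ or $\mathcal P_{j,i-1}$ respectively, or the empty path when $(j,i)=(N,1)$.

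(iv) Only intersecting pairs contribute. Let $x_1,\dots,x_m$ be their common sites, in order. Since $q$ runs from $(1,1)$ to $(n,N)$, it lies on the lower right side of $p$ before $x_1$ and after $x_m$. So $p$ enters $x_1$ from the left and leaves $x_m$ upwards. Hence

$$\sigma_p(q)=1+\sum_{k=1}^{m-1}\big(\mathbf 1\{p\text{ leaves }x_k\text{ upwards}\}-\mathbf 1\{p\text{ enters }x_{k+1}\text{ from below}\}\big).$$

The $k$th summand is $1$, $-1$ or $0$ according as $p$ runs above, below or along $q$ between $x_k$ and $x_{k+1}$. Exchanging these two portions reverses its sign and preserves both $w(p)w(q)$ and the common sites. So these summands cancel in the total.

What remains is the total weight of intersecting pairs. Exchanging tails after $x_1$ maps these pairs bijectively onto $\mathcal P_{jn}\times\mathcal P_{1i}$, because every pair in the latter set intersects. ∎

Let $M=N+n$. For an $N$-element set $K\subset\{1,\dots,M\}$, put

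$$J=\{j\le N:j\notin K\},\qquad I=\{i\ge1:N+i\in K\},\qquad P_K=\det(T_{ji})_{j\in J,\,i\in I}.$$

Rows are listed in decreasing order of $j$ and columns in increasing order of $i$. By the Lindström–Gessel–Viennot lemma, $P_K$ is the total weight of families of disjoint paths, so $P_K\ge0$. For $K_0=\{1,\dots,N\}$ we have $P_{K_0}=1$.

View $K$ as $N$ particles on a ring. Write $K\to K'$ if $K'$ results from moving one particle from $k$ to a vacant site $k-1$, modulo $M$. Let $u_{KK'}=u$ for the move $1\to M$, and $u_{KK'}=1$ for all other moves. Finally, set

$$(c_1,\dots,c_M)=(a_1,\dots,a_N,\alpha_1-1,\dots,\alpha_n-1),\qquad c_K=\sum_{k\in K}c_k,\qquad \bar a=\sum_ja_j .$$

**Proposition 3.** For $u>0$, the functions $V_K(u)=u^{\bar a}\,\mathbb E[P_Ke^{-u\mathcal Z}]$ satisfy

$$uV_K'=c_KV_K-\sum_{K\to K'}u_{KK'}V_{K'} .\tag{4}$$

*Proof.* Each site $x$ lies on some $q\in\mathcal P_{1n}$, so $g_x^{-1}\le\mathcal Z\prod_{x'\in q\setminus\{x\}}g_{x'}$. Consequently, if $F$ is $e^{-u\mathcal Z}$ times a Laurent monomial in the weights, then $F$ is integrable, locally uniformly in $u>0$. It also vanishes to all orders as $g_x\to0$. We may therefore differentiate in $u$ under the expectation, and integrate by parts against the gamma density:

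$$\mathbb E[g_xF]=\mathbb E\big[(\alpha_k-a_l)F+g_x\partial_{g_x}F\big],\qquad x=(k,l).\tag{5}$$

Expand $P_K$ as a signed sum of monomials $w=w(p_1)\cdots w(p_d)$, where $d=|I|=|J|$. For each monomial, apply (5) to $F=we^{-u\mathcal Z}$, multiply by $\sigma(x)=\sum_m\sigma_{p_m}(x)$, and sum over $x$.

By Lemma 2(i) and (ii), $\sum_x\sigma(x)g_x\partial_{g_x}w=-d\cdot w$. Also $\sum_{i\in I}\alpha_i-\sum_{j\in J}a_j-d=c_K-\bar a$. We obtain

$$\mathbb E\Big[we^{-u\mathcal Z}\sum_x\sigma(x)g_x\Big]=\mathbb E\Big[we^{-u\mathcal Z}\Big(c_K-\bar a+u\sum_{q\in\mathcal P_{1n}}\sigma(q)w(q)\Big)\Big].$$

Now sum over the monomials with their signs. Let $C_{ji}$ be the cofactor of $T_{ji}$ in $P_K$. Lemma 2(iii) and (iv) give

$$\begin{aligned}&\mathbb E\Big[e^{-u\mathcal Z}\sum_{j\in J,\,i\in I}C_{ji}\,(T_{j+1,i}+T_{j,i-1}+\delta_{jN}\delta_{i1})\Big]\\&\qquad=\mathbb E\Big[e^{-u\mathcal Z}\Big((c_K-\bar a)P_K+u\sum_{j\in J,\,i\in I}C_{ji}T_{1i}T_{jn}\Big)\Big].\end{aligned}$$

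On the left, the three terms respectively replace row $j$ by row $j+1$, replace column $i$ by column $i-1$, and delete row $N$ and column $1$. They give $P_{K'}$ for the moves $j+1\to j$, $\,N+i\to N+i-1$ and $N+1\to N$. Impossible moves give zero. This accounts for all moves except $1\to M$.

On the right, $\sum C_{ji}T_{1i}T_{jn}=\mathcal ZP_K-P^+$, where $P^+$ is the determinant bordered by the row $j=1$ and the column $i=n$. This $P^+$ equals $P_{K'}$ for the move $1\to M$ if that move is possible, and vanishes otherwise.

Since $uV_K'=\bar aV_K-u^{\bar a+1}\mathbb E[\mathcal ZP_Ke^{-u\mathcal Z}]$, equation (4) follows. ∎

## 3. Solving the system

Assume that $a_j-a_k\notin\mathbb Z$ for $j\ne k$. For a function $W$ with simple zeros at the $a_k$, and small $\epsilon>0$, define

$$W_k(z)=\frac{W(z)}{W'(a_k)(z-a_k)},\qquad D_W(u)=\det\Big(\delta_{jk}-\int_{(a_j+\epsilon)}\frac{\pi u^{z-a_j}}{\sin\pi(z-a_j)}W_k(z)\,dz\Big)_{j,k=1}^N .$$

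Note that $W_k(a_j)=\delta_{jk}$. The next result is the formula of [BCR] in matrix form.

**Proposition 4.** We have $\mathbb E e^{-u\mathcal Z}=D_W(u)$, where $W(z)=\prod_i\Gamma(\alpha_i-z)\big/\prod_j\Gamma(z-a_j)$.

*Proof.* We use the following rule twice. Let $R_0,\dots,R_M\in\mathbb C^N$ be row vectors with $R_0=(-1)^{N-1}uR_M$, and put $\Delta_K=\det(R_k)_{k\in K}$. Then

$$\sum_{k\in K}(\Delta_K\text{ with }R_k\text{ replaced by }R_{k-1})=\sum_{K\to K'}u_{KK'}\Delta_{K'} .\tag{6}$$

Indeed, a blocked move gives two proportional rows, and moving $R_M$ from first to last place cancels the sign $(-1)^{N-1}$.

**Step 1: the fastest decaying solution is unique.** Put $u=r^M$ and $y_K(r)=r^{\sum_{k\in K}k}\,V_K(r^M)$. Then (4) becomes

$$y'=-MSy+r^{-1}Hy,\qquad (Sy)_K=\sum_{K\to K'}y_{K'},$$

where $H$ is a constant real diagonal matrix.

Take $N$ distinct roots $\zeta_1,\dots,\zeta_N$ of $\zeta^M=(-1)^{N-1}$. By (6) with $u=1$, the minors $\det(\zeta_m^{-k})_{k\in K,\,m\le N}$ form an eigenvector of $S$ with eigenvalue $\sum_m\zeta_m$. The $M$ vectors $(\zeta^{-k})_{k=1}^M$ are orthogonal. By Cauchy–Binet, these $\binom MN$ eigenvectors therefore form an orthogonal basis.

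Exactly one choice maximizes the real part of the eigenvalue, namely the $N$ roots nearest to $1$:

$$\zeta_m=e^{\mathrm i\pi(N+1-2m)/M},\qquad m=1,\dots,N .$$

From now on $\zeta_m$ denotes these roots. Their sum $\lambda$ is real. By Vandermonde's formula, the corresponding eigenvector is proportional to the positive vector

$$\ell_K=\prod_{k<k'\text{ in }K}\sin\frac{\pi(k'-k)}M .$$

Fix $\mu<\lambda$ larger than the real part of every other eigenvalue. Call a solution *recessive* if $x(r)=e^{M\mu r}y(r)\to0$ as $r\to\infty$.

Write $x=x_\parallel+x_\perp$, with components parallel and orthogonal to $\ell$, and put $Q=|x_\perp|^2-|x_\parallel|^2$. We have $x'=M(\mu-S)x+r^{-1}Hx$. By the choice of $\mu$ there is $\kappa>0$ such that

$$\tfrac12Q'\ge(\kappa-\|H\|/r)\,|x|^2\ge0\qquad\text{for }r\ge r_0:=1+\|H\|/\kappa .$$

A recessive solution has $Q\to0$, and hence $Q(r_0)\le0$. If also $x_\parallel(r_0)=0$, then $x(r_0)=0$ and the solution vanishes. So the recessive solutions form a space of dimension at most one.

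**Step 2: the polymer solution is recessive.** For this solution $y\ge0$. Since $\ell>0$ and $S^*\ell=\lambda\ell$,

$$(\ell\cdot y)'\le(-M\lambda+\|H\|/r)\,\ell\cdot y .$$

Thus $\ell\cdot y$, and with it every component of $y$, is $O(r^{\|H\|}e^{-M\lambda r})$.

**Step 3: explicit recessive solutions.** Let $\Omega$ be the span of the functions $\omega_m(z)=e^{\mathrm i\pi(N+1-2m)z}$, $1\le m\le N$. For $\omega\in\Omega$, $0\le k\le M$ and $c<\min_lc_l$, put

$$\Phi_k^\omega(u)=\int_{(c)}u^z\,\omega(z)\prod_{l\le k}\Gamma(c_l-z)\prod_{l>k}\Gamma(c_l+1-z)\,dz .$$

The integrand decays exponentially because $M/2>N-1$. The recurrence for $\Gamma$, and the shift $z\mapsto z+1$, give respectively

$$u\,(\Phi_k^\omega)'=c_k\Phi_k^\omega-\Phi_{k-1}^\omega,\qquad \Phi_0^\omega=(-1)^{N-1}u\,\Phi_M^\omega .$$

By (6), for any $\omega^1,\dots,\omega^N\in\Omega$, the minors

$$\det\big(\Phi_k^{\omega^j}\big)_{k\in K,\,j\le N}\tag{7}$$

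solve (4). We claim that this solution is recessive.

For real $\beta_l>c$ and $\operatorname{Re}\rho>0$,

$$\int_{(c)}\rho^{Mz}\prod_{l=1}^M\Gamma(\beta_l-z)\,dz=\rho^{\sum\beta_l}\int_{t_l>0,\ t_1\cdots t_M=1}\ \prod_{l=1}^Mt_l^{\beta_l}e^{-\rho t_l}\ \prod_{l<M}\frac{dt_l}{t_l}.$$

For $\rho>0$ this is the Mellin convolution of the functions $t^{\beta_l}e^{-t}$, and both sides are analytic in $\rho$. The arithmetic–geometric mean inequality gives $\sum t_l\ge M$. So the right side is $O(|\rho|^{\sum\beta_l}e^{-M\operatorname{Re}\rho})$ for $\operatorname{Re}\rho\ge1$.

Take $\rho=r\zeta_m$, which has positive real part. This gives $\Phi_k^{\omega_m}(r^M)=O(r^Ce^{-Mr\operatorname{Re}\zeta_m})$ for some $C$. Now (7) is a constant multiple of the solution built from the basis $\omega_1,\dots,\omega_N$. It is therefore $O(r^{NC}e^{-M\lambda r})$, which proves the claim.

**Step 4: identification.** Choose $\omega^j(z)=\prod_{l\ne j}\pi^{-1}\sin\pi(z-a_l)$, which lies in $\Omega$. For $k\le N$, the reflection formula gives

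$$\Phi_k^{\omega^j}(u)=\int_{(c)}\frac{\pi u^z}{\sin\pi(z-a_j)}\,\frac{W(z)}{\prod_{l\le k}(a_l-z)}\,dz .$$

By partial fractions, the functions $W(z)/\prod_{l\le k}(a_l-z)$ are related to the $W_k$ by an invertible triangular matrix. So, up to a nonzero constant, we may replace them by the $W_k$ in the $K_0$ component of (7).

Move the contour to $\operatorname{Re}z=a_j+\epsilon$. The poles at $a_j-1,a_j-2,\dots$ are cancelled by zeros of $W_k$, and the residue at $a_j$ is $u^{a_j}\delta_{jk}$. Hence the $K_0$ component of (7) is a nonzero multiple of $u^{\bar a}D_W(u)$.

As $u\to0$ we have $D_W(u)=1+O(u^\epsilon)$, so this solution is not zero. Steps 1–3 now show that $\mathbb Ee^{-u\mathcal Z}$ is a constant multiple of $D_W(u)$. Letting $u\to0$ shows that the constant is $1$. ∎

## 4. The Brownian limit

Let $a_1,\dots,a_N<\alpha$. Give $b_j$ the drift $a_j$, take independent $g_j\sim\mathrm{Gamma}(\alpha-a_j)$, and define, with $Y_k$ as in (1),

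$$Z_{\mathbf a}=\sum_{k=1}^N\frac{Y_k}{g_1\cdots g_k}.$$

**Proposition 5.** If $a_j-a_k\notin\mathbb Z$ for $j\ne k$, then $\mathbb Ee^{-uZ_{\mathbf a}}=D_W(u)$, where now

$$W(z)=\frac{e^{\tau z^2/2}\,\Gamma(\alpha-z)}{\prod_j\Gamma(z-a_j)} .\tag{8}$$

*Proof.* Put $h=n/\tau$. Take the log-gamma polymer with one column of parameter $\alpha$, carrying the weights $g_j$, followed by $n$ columns of parameter $h+\frac12$. Let $X_j(i)$ be the sum of $\log(h/g_x)$ in row $j$ over the first $i$ of these $n$ columns. Then

$$h^n\mathcal Z=\sum_{k=1}^N\frac{h^{k-N}}{g_1\cdots g_k}\sum_{1=i_{k-1}\le i_k\le\dots\le i_N=n}e^{\sum_{j=k}^N(X_j(i_j)-X_j(i_{j-1}-1))}.$$

The steps of $X_j$ have mean $a_j/h+O(h^{-2})$, variance $1/h+O(h^{-2})$ and fourth central moment $O(h^{-2})$. By Donsker's theorem for triangular arrays, we may couple the walks so that $X_j(\lfloor hs\rfloor)\to b_j(s)$ uniformly on $[0,\tau]$. The inner sums, multiplied by $h^{k-N}$, then converge to $Y_k$ as Riemann sums. Hence $h^n\mathcal Z\to Z_{\mathbf a}$ in law.

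Apply Proposition 4 at $h^nu$, and conjugate the matrix by $\operatorname{diag}(h^{na_j})$. This shows that $\mathbb Ee^{-uh^n\mathcal Z}$ is $D_W(u)$ with the factor $e^{\tau z^2/2}$ in (8) replaced by

$$\Theta_n(z)=\big(h^z\,\Gamma(h+\tfrac12-z)/\Gamma(h+\tfrac12)\big)^n .$$

By Stirling's formula, $\Theta_n(z)\to e^{\tau z^2/2}$. For domination, note that for $x>0$,

$$2\log\frac{\Gamma(x)}{|\Gamma(x+\mathrm it)|}=\sum_{m\ge0}\log\Big(1+\frac{t^2}{(x+m)^2}\Big)\ge\sum_{m\ge0}\frac{t^2}{(x+m+|t|)^2}\ge\frac{t^2}{x+|t|}.$$

So on a fixed vertical line, for large $n_0$ and all $n\ge n_0$,

$$|\Theta_n(c+\mathrm it)|\le C\exp\Big(-\frac{t^2}{4/\tau+2|t|/n_0}\Big).$$

The other factors of the integrands grow at most at a fixed exponential rate. Dominated convergence therefore applies once $n_0$ is large enough. ∎

## 5. The stationary case: proof of Theorem 1(a)

Let $\alpha\notin\mathbb Z$, and fix $0<\eta<\frac14\operatorname{dist}(\alpha,\mathbb Z)$. Take $a_1=a=\alpha-\nu$ with $0<\nu<\eta/2$, and take distinct $a_2,\dots,a_N\in(-\eta/2,\eta/2)$.

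In this section we deform the functions (2) as follows:

- $\Lambda(z)$ becomes $e^{\tau z^2/2}\Gamma(1+\alpha-z)/\prod_j\Gamma(1+z-a_j)$;
- each power $z^l$ becomes $q_l(z)=(z-a_2)\cdots(z-a_{l+1})$, and likewise for $v$;
- the factor $v-\alpha$ in $B_1$ becomes $v-a$.

We use circles of radius $\eta$ around $0$ and $\alpha$. The function $1/\Lambda$ is analytic on and inside them. Setting $\mathbf a=(\alpha,0,\dots,0)$ recovers (2).

**The kernel.** Euler's beta integral gives

$$\int_{\mathbb R}f_u(x)e^{-sx}\,dx=\frac{\pi u^s}{\sin\pi s},\qquad 0<\operatorname{Re}s<1.\tag{9}$$

Let $\chi_k(x)=\int_{(c)}e^{-zx}W_k(z)\,dz$, which does not depend on $c<\alpha$. By (9), the $(j,k)$ integral in $D_W$ equals $\int f_u(x)e^{a_jx}\chi_k(x)\,dx$. Hence $D_W(u)=\det(1-f_u\mathcal K)$, where

$$\mathcal K(x,x')=\sum_je^{a_jx}\chi_j(x')=\oint_{0,\alpha}\int_{(-1)}\frac{W(z)}{W(v)}\,\frac{e^{vx-zx'}}{z-v}\,dz\,dv .$$

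We have $W=\Lambda U$ with $U(z)=q_{N-1}(z)(z-a)/(\alpha-z)$. Telescoping one factor at a time gives

$$\frac{U(z)}{U(v)(z-v)}=\frac1{z-v}+\sum_{l=0}^{N-2}\frac{q_l(z)}{q_{l+1}(v)}+\frac{\nu\,q_{N-1}(z)}{q_{N-1}(v)(v-a)(\alpha-z)} .$$

The first term has no pole inside the circles and contributes nothing. Therefore
$$\mathcal K=\sum_l\phi_l\otimes\psi_l+\nu B_1\otimes B_2.$$

Write $\langle\phi,\psi\rangle=\int f_u\phi\psi\,dx$. Define a matrix, a column and a row by
$$\mathsf A_{lm}=\langle\phi_m,\psi_l\rangle,\qquad \mathsf p_l=\langle B_1,\psi_l\rangle,\qquad \mathsf r_m=\langle\phi_m,B_2\rangle.$$
Proposition 5 becomes

$$\frac1\nu\,\mathbb Ee^{-uZ_{\mathbf a}}=\det\begin{pmatrix}1-\mathsf A&-\mathsf p\\-\mathsf r&\nu^{-1}-\langle B_1,B_2\rangle\end{pmatrix}.\tag{10}$$

**Convergence of the pairings.** Split $B_1=B_1^{(1)}+B_1^{(2)}$ into the residue at $a$ and the integral around $0$. Split $B_2=B_2^{(1)}+B_2^{(2)}$ into the contribution of the pole at $\alpha$ and the integral along $\operatorname{Re}z=\alpha+\frac12$. Thus

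$$B_1^{(1)}(x)=\frac{e^{ax}}{q_{N-1}(a)\Lambda(a)},\qquad B_2^{(1)}(x)=q_{N-1}(\alpha)\Lambda(\alpha)e^{-\alpha x}.$$

Shifting the vertical lines and taking absolute values gives, uniformly in $x\in\mathbb R$ and in $\mathbf a$,

$$\begin{gathered}\phi_l,\ B_1^{(2)}=O(e^{\eta|x|}),\qquad B_2^{(2)}=O(e^{-(\alpha+1/2)x}),\\ \psi_l=O(e^{-cx})\ \text{ for each }c<\alpha+1,\qquad B_2=O(e^{-cx})\ \text{ for each }c<\alpha .\end{gathered}\tag{11}$$

So all pairings in (10) converge. For fixed $\nu$, dominated convergence lets us send $a_2,\dots,a_N\to0$ on the right of (10). On the left, the law of $Z_{\mathbf a}$ is continuous in $\mathbf a$. From now on $a_2=\dots=a_N=0$, and we let $\nu\to0$.

**The right side of (10).** By (11), the entries of $\mathsf A$, $\mathsf p$ and $\mathsf r$ converge to their values at $a=\alpha$. Next,

$$B_1^{(1)}B_2^{(1)}=\kappa_\nu e^{-\nu x},\qquad \kappa_\nu=\frac{e^{\tau(\alpha^2-a^2)/2}}{\Gamma(1+\nu)^2}\Big(\frac{\Gamma(a)}{\Gamma(\alpha)}\Big)^{N-1}.$$

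By (9) and a first-order expansion in $\nu$,

$$\frac1\nu-\langle B_1^{(1)},B_2^{(1)}\rangle=\frac1\nu-\frac{\pi\kappa_\nu u^\nu}{\sin\pi\nu}\longrightarrow(N-1)\frac{\Gamma'(\alpha)}{\Gamma(\alpha)}-2\gamma_E-\alpha\tau-\log u .$$

The remainder $B_1B_2-\kappa_\nu e^{-\nu x}$ equals $B_1^{(2)}B_2+B_1^{(1)}B_2^{(2)}$. By (11) and the bound $f_u=O(\min(1,e^x))$, its product with $f_u$ has an integrable bound uniform in $\nu$. Its integral against $f_u$ therefore tends to $\int f_u(B_1B_2-1)\,dx$. Hence the corner entry of (10) tends to $L$.

**The left side of (10).** We have $Z_{\mathbf a}=Z^{(\nu)}/g_1$. Here $g_1\sim\mathrm{Gamma}(\nu)$ is independent of $Z^{(\nu)}$, which is (1) with the drift of $b_1$ lowered by $\nu$. In particular $e^{-\nu\tau}Z\le Z^{(\nu)}\le Z$. All negative moments of $Z$ are finite, because

$$Z\ge Y_1\ge\frac{\tau^{N-1}}{(N-1)!}\exp\Big(-2\sum_j\max_{[0,\tau]}|b_j|\Big).\tag{12}$$

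Consequently

$$\Gamma(\nu)\,\mathbb Ee^{-uZ_{\mathbf a}}=\mathbb E\int_0^\infty g^{\nu-1}e^{-g-uZ^{(\nu)}/g}\,dg\longrightarrow\hat G(u).$$

Indeed, $e^{-t}\le1/t$ bounds the integrand by $C(1+g)e^{-g}/Z$. The same bound gives $\Gamma(\nu)\,\mathbb P(\log Z_{\mathbf a}\le y)\to\hat F(y)$. So our $\hat G$ and $\hat F$ agree with the limits that define them in [IS].

Since $\nu\Gamma(\nu)\to1$, we have proved

$$\hat G(u)=\det\begin{pmatrix}1-\mathsf A&-\mathsf p\\-\mathsf r&L\end{pmatrix}.\tag{13}$$

When $1-\mathsf A$ is invertible, this equals $\det(1-\mathsf A)\,(L-\mathsf r(1-\mathsf A)^{-1}\mathsf p)$. That is (3), because

$$\det(1-A)=\det(1-\mathsf A),\qquad A(1-A)^{-1}f_uB_1=\sum_mf_u\phi_m\,\big[(1-\mathsf A)^{-1}\mathsf p\big]_m .$$

Realize the $g_j$ through their quantile functions. Then $Z$ is continuous in $\alpha>0$, and by (12) and dominated convergence so is $\hat G(u)$. This covers integer $\alpha$. Finally, the bound on $f_u$ holds locally uniformly for $u\in\mathbb C\setminus(-\infty,0]$, so the right side of (13) is analytic there. ∎

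## 6. Inversion: proof of Theorem 1(b) and (c)

Let $m(\xi)=\mathbb EZ^{-\xi}$, which is finite for $\operatorname{Re}\xi>0$ by (12). The average $\bar b=\frac1N\sum_jb_j$ is independent of the differences $b_j-\bar b$. So by (1), $Z$ is $e^{\bar b(\tau)}$ times an independent variable. Since $\bar b(\tau)$ is Gaussian with variance $\tau/N$,

$$|m(\delta+\mathrm it)|\le m(\delta)\,e^{-\tau t^2/(2N)} .\tag{14}$$

For $\operatorname{Re}\xi>0$, Fubini's theorem gives

$$\int_0^\infty u^{\xi-1}\hat G(u)\,du=\Gamma(\xi)^2m(\xi),\tag{15}$$

$$\int_{\mathbb R}e^{-\xi y}\,\mathbb P(\log Z\le y)\,dy=\frac{m(\xi)}\xi,\qquad\int_{\mathbb R}e^{-\xi y}\hat F(y)\,dy=\frac{\Gamma(\xi)m(\xi)}\xi .$$

The three functions being transformed are continuous, and their transforms are integrable on vertical lines by (14). Fourier inversion therefore holds pointwise. It gives the first formula in (b) and the second formula for $\hat F$ in (c). Differentiating the latter gives

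$$\hat F^{(n+1)}(y)=\int_{(\delta)}\xi^n\,\Gamma(\xi)m(\xi)e^{\xi y}\,d\xi .\tag{16}$$

Write $1/\Gamma(1+\xi)=\sum_nd_n\xi^n$. This entire function has order one, so Cauchy's estimates give $\sum_n|d_n||\xi|^n=O(e^{|\xi|^{3/2}})$. By (14) we may sum (16) under the integral:

$$\sum_nd_n\hat F^{(n+1)}(y)=\int_{(\delta)}\frac{m(\xi)}\xi e^{\xi y}\,d\xi=\mathbb P(\log Z\le y).$$

The series converges absolutely. This proves (b).

Inverting (15) gives $\hat G(u)=\int_{(\delta)}u^{-\xi}\Gamma(\xi)^2m(\xi)\,d\xi$. By (14), this is an entire function of $\log u$, and it is $O(|u|^{-\delta})$ for $|\arg u|\le\pi$. By Fubini,
$$\frac{\hat G(u)}u=\int_0^\infty e^{-ux}\hat F(\log x)\,dx,$$
so Laplace inversion gives the first formula in (c).

Finally, take $0<\delta<1$. The reflection formula gives

$$-\frac1\pi\operatorname{Im}\hat G(-t+\mathrm i0)=\int_{(\delta)}t^{-\xi}\,\frac{\Gamma(\xi)m(\xi)}{\Gamma(1-\xi)}\,d\xi .$$

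Integrate against $e^{y-te^y}dt$, using $\int_0^\infty e^{y-te^y}t^{-\xi}\,dt=e^{\xi y}\Gamma(1-\xi)$. The result is (16) with $n=0$, which proves the last formula. ∎
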